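# A short proof of the classification of Lagrangian fibrations over closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishachev, Sepe and Kozlov classified the Lagrangian fibrations of closed symplectic 4-manifolds, up to symplectomorphisms covering the identity of the base. We give a short proof from textbook facts. It uses neither the Benzécri–Milnor theorem nor the Fried–Goldman–Hirsch completeness theorem. It replaces the separate computations of Chern classes, twistings and explicit models by one formula.

## 1. The theorem

All manifolds are smooth and without boundary, and all bases are connected. A *Lagrangian fibration* is a locally trivial bundle $\pi:(M,\omega)\to B$ with symplectic total space and connected Lagrangian fibres. An *equivalence* is a symplectomorphism covering $\mathrm{id}_B$. The *twist* of $M$ by a 2-form $\varphi$ on $B$ is $(M,\omega+\pi^*\varphi)$.

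A *lattice of rank $k$* on $B$ is a subset $P\subset T^*B$ that is locally the $\mathbb Z$-span of $k$ pointwise independent closed 1-forms. Two lattices are *isomorphic* if a diffeomorphism of the bases carries one to the other. The quotient
$$E=T^*B/P,\qquad \omega_0=\sum dp_i\wedge dq_i,$$
is a Lagrangian fibration. Each section $\alpha$ of $E$ has a well-defined differential $d\alpha$.

Every Lagrangian fibration with compact fibres has a *period lattice* of rank $\dim B$, and equivalent fibrations have equal lattices (Lemma 2). So we must list the rank 2 lattices on closed surfaces, and then the fibrations with a given lattice.

Let $G=GL_2(\mathbb Z)\ltimes\mathbb R^2$. We write an element of $G$ by giving the image of $(x,y)$. If $\Gamma\subset G$ acts freely and properly discontinuously, then $\mathbb Z\,dx+\mathbb Z\,dy$ descends to a lattice $P$ on $B=\mathbb R^2/\Gamma$. Such lattices are called *complete*. Define a group of affine functions and a subgroup of it by
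$$A=\mathbb Zx\oplus\mathbb Zy\oplus\mathbb R,\qquad N=\big\langle\, f-\det(\gamma)\,f\circ\gamma\ :\ f\in A,\ \gamma\in\Gamma\,\big\rangle .$$

**The models.** Let $o\in B$ be the image of the origin and $D$ a small coordinate disc centred at $o$. Let $\theta$ be the polar angle on $D\setminus o$, normalised to have period 1. For $\ell\in A$, the form $d(\ell\theta)$ is well defined modulo $\mathbb Z\,d\ell$. It is therefore a closed section of $E$ over $D\setminus o$. Glue $E|_{B\setminus o}$ to $E|_D$ by the symplectomorphism
$$\xi\longmapsto \xi+d(\ell\theta),$$
and call the resulting Lagrangian fibration $M_\ell$.

**Theorem 1.**

**(a)** *Up to isomorphism, the closed surfaces with a rank 2 lattice are the following quotients $\mathbb R^2/\Gamma$. Here $a,b>0$ are real and $m$ is an integer.*

| Base | Generators of $\Gamma$ | Conditions |
|---|---|---|
| torus $T_\Lambda$ | translations by $(u,v)$ and $(w,z)$ | these form a basis of a lattice $\Lambda\subset\mathbb R^2$ |
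| torus $T_{m,a,b}$ | $t=(x+a,\ y)$, $\ h=(x+my,\ y+b)$ | $m\ge1$ |
| Klein bottle $K_{m,\delta,a,b}$ | $g=(x+\delta y+a,\ -y)$, $\ h=(x+my+\frac{m-\delta}{2}b,\ y+b)$ | $m\ge0$, $\ \delta\in\{0,1\}$, and $\delta=0$ if $m$ is odd |

*The only isomorphic pairs in the list are $T_\Lambda\cong T_{C\Lambda}$ with $C\in GL_2(\mathbb Z)$.*

**(b)** *For each of these lattices, $\ell\mapsto M_\ell$ induces a bijection from $A/N$ to the set of equivalence classes of Lagrangian fibrations with that period lattice.*

**(c)** *The group $A/N$ is the direct sum of the two groups below, where $\mathbb Z_0=\mathbb Z$.*

| Base | Chern classes $H^2(B,P)$ | Twistings |
|---|---|---|
| $T_\Lambda$ | $\mathbb Z^2$ | $\mathbb R/\langle u,v,w,z\rangle$ |
| $T_{m,a,b}$ | $\mathbb Z\oplus\mathbb Z_m$ | $\mathbb R/\langle a,b\rangle$ |
| $K_{m,0,a,b}$ | $\mathbb Z_2\oplus\mathbb Z_m$ | $0$ |
| $K_{m,1,a,b}$ | $\mathbb Z_{2m}$ | $0$ |

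*The linear part of $\ell$ gives the Chern class of $M_\ell$. Adding a constant $\lambda$ to $\ell$ twists $M_\ell$ by a form supported in $D$ with integral $\lambda$. In particular, $K_{m,\delta,a,b}$ carries exactly $2m$ fibrations if $m>0$, and a countable infinity if $m=0$.*

### Previous proofs

The general invariants are due to Duistermaat [D] and Dazord–Delzant [DD]; see [Sj] for a concise account. Mishachev [Mi] classified the fibrations over the torus. Sepe [Se] and Kozlov [K] independently treated the Klein bottle.

Theorem 1 contains Theorems 4 and 5 of [K] and the compact cases of Theorems 15 and 16 there. Our list follows [K, Table 1]; the term $(m-\delta)b/2$ is missing from [K, Example 1].

These proofs import two substantial theorems:

- A closed orientable affine surface is a torus (Benzécri [Be], Milnor [M]).
- A closed affine manifold with nilpotent holonomy and parallel volume is complete (Fried–Goldman–Hirsch [FGH]).

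They then analyse the possible groups. For the Klein bottle, [Se] examines six types of pairs of matrices, and [K] triangularises the group and solves a system of conjugacy equations. Finally, [K] computes the Chern classes and the twistings separately, and constructs models family by family.

### What is new

The classification is known. The contribution of this paper is the proof, which simplifies it in three ways.

1. **Neither imported theorem is used.** Three short steps (Steps 1–3) show that the base is a torus or a Klein bottle and that its lattice is complete. The main point is to apply a quadratic change of coordinates *before* completeness is known. This produces an invariant Euclidean metric, and so proves completeness.
2. **The Klein bottle needs no case analysis.** The central element $g^2$ forces the normal form.
3. **One formula gives all the fibrations.** The quotient $A/N$ yields the Chern classes, the twistings and the models at once, for every base.

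Several ingredients have antecedents. Step 1 is a case of Sullivan's vanishing theorem [Su], and the idea of working in the associated torus bundle is his. The Stokes argument in Step 2 is the standard one for radiant affine manifolds; compare [FGH]. The quadratic substitution is familiar from the description of tori already known to be complete [BG]. The class in $H^2(B,\mathcal A)$ used in §3 appears, for example, in [Ab, §2.1]. Regluing along a fibre is a form of Luttinger surgery [L].

Section 3 is standard material, proved for completeness. Section 5 is not needed for Theorem 1. It proves the other classification statements of [K], which concern arbitrary dimension and rank, and noncompact bases.

## 2. The base: proof of (a)

Let $B$ be a closed surface with a rank 2 lattice. On the universal cover $\widetilde B$, the lattice is spanned by the differentials of two functions $x,y$. The pair $(x,y)$ is unique up to $G$, and is a local diffeomorphism $\widetilde B\to\mathbb R^2$. The deck group acts on this pair through a homomorphism to $G$, the *holonomy*.

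**Step 1. An orientable $B$ is a torus.** In the closed oriented 4-manifold $E$, let $S_k$ be the set of points of order exactly $k$ in their fibres, for $k=1,2,\dots$. These are pairwise disjoint closed surfaces. Each $S_k$ covers $B$ with some degree $d_k\ge1$, and so inherits an orientation. Its normal bundle is the pullback of $T^*B$. Hence
$$S_k\cdot S_l=0\quad(k\ne l),\qquad S_k\cdot S_k=\pm d_k\,\chi(B).$$
If $\chi(B)\neq0$, these infinitely many classes are linearly independent in the finite-dimensional space $H_2(E;\mathbb R)$. So $\chi(B)=0$.

**Step 2. The holonomy of a torus is unipotent.** The holonomy group is abelian and preserves $dx\wedge dy$. Suppose that the linear part of one of its elements does not have eigenvalue 1. That element has a unique fixed point, which the whole group must then fix. Move this point to the origin. Now $x\,dy-y\,dx$ descends to $B$, and its differential is an area form. This contradicts Stokes' theorem.

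So every linear part has both eigenvalues equal to 1. If one of them is not the identity, its fixed line is rational. The others preserve this line, and hence fix it pointwise. Take a primitive integer vector on it as the first basis vector. Then every deck transformation has the form
$$\gamma=(x+n_\gamma y+u_\gamma,\ \ y+v_\gamma),\qquad n_\gamma\in\mathbb Z. \tag{1}$$

**Step 3. The lattice is complete.** The maps $\gamma\mapsto n_\gamma$ and $\gamma\mapsto v_\gamma$ are homomorphisms. The second is nonzero, since otherwise $y$ would be a function on $B$ without critical points. Commutativity gives $n_\gamma v_{\gamma'}=n_{\gamma'}v_\gamma$, so $n_\gamma=\kappa v_\gamma$ for a constant $\kappa$. Put
$$X=x-\tfrac12\kappa y^2 .$$
Then $X\circ\gamma=X+u_\gamma-\frac12\kappa v_\gamma^2$, so the deck group acts on $(X,y)$ by translations.

The Riemannian metric $dX^2+dy^2$ therefore descends to the compact surface $B$, and is complete on $\widetilde B$. A local isometry from a complete manifold is a covering. Thus $(X,y):\widetilde B\to\mathbb R^2$ is a diffeomorphism, and so is $(x,y)$.

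A nonorientable $B$ has the same universal cover as its orientable double cover. So in all cases $B=\mathbb R^2/\Gamma$ with $\Gamma\subset G$, and $B$ is a torus or a Klein bottle.

**Step 4. Tori.** If $\kappa=0$, then $\Gamma$ is a lattice of translations. Otherwise choose a basis $t,h$ of $\Gamma\cong\mathbb Z^2$ with $n_t=0$ and $m:=n_h>0$. Then $v_t=0$, $a:=u_t\ne0$ and $b:=v_h\neq0$. Adding a constant to $y$ makes $u_h=0$. If necessary, replace $(x,y)$ by $(-x,-y)$ to get $b>0$, and then $t$ by $t^{-1}$ to get $a>0$.

**Step 5. Klein bottles.** Here $\Gamma=\langle g,h\mid hgh=g\rangle$, where $g$ reverses orientation and $h$ preserves it. Since $g$ has no fixed point, its linear part has eigenvalues $1$ and $-1$. Take a primitive fixed vector as the first basis vector, and add a constant to $y$, to get
$$g=(x+\delta y+a,\ -y),\qquad \delta\in\mathbb Z,\quad a\neq0 .$$
The element $g^2=(x+2a,\,y)$ is central. So the linear part of $h$ fixes $(1,0)$, and
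$$h=(x+my+u,\ y+b).$$
Evaluating $hgh=g$ at the origin gives $u=(m-\delta)b/2$. Also $b\ne0$, since $h$ does not fix the origin.

The following changes of coordinates and generators preserve this form.

| Change | New $(m,\delta,a,b)$ |
|---|---|
| $y\to-y$ | $(-m,-\delta,a,-b)$ |
| $x\to-x$ | $(-m,-\delta,-a,b)$ |
| $g\to g^{-1}$ | $(m,\delta,-a,b)$ |
| $x\to x\pm y$ | $(m,\delta\mp2,a,b)$ |
| $g\to hg$ and $y\to y-b/2$ | $(m,\delta-m,a,b)$ |

The first three, used in order, give $b>0$, $m\ge0$ and $a>0$. The last two give $\delta\in\{0,1\}$, with $\delta=0$ if $m$ is odd.

**Step 6. Existence and uniqueness.** For the last two families put
$$X=x-\frac{m}{2b}\,y^2+\frac{\delta}{2}\,y,$$
taking $\delta=m$ for the torus. In the coordinates $(X,y)$,
$$t=(X+a,\,y),\qquad g=(X+a,\,-y),\qquad h=(X,\,y+b).$$
So every listed group acts freely and properly discontinuously, with the stated quotient.

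An isomorphism of quotients lifts to a diffeomorphism of $\mathbb R^2$ preserving $\mathbb Z\,dx+\mathbb Z\,dy$, that is, to an element of $G$. Thus two quotients are isomorphic exactly when their groups are conjugate in $G$. This separates the three families and settles the case of $T_\Lambda$.

In the other two families, the vectors fixed by all linear parts form the $x$-axis. A conjugating element therefore has the form $(\pm x+ky+r,\ \pm y+s)$. Such a conjugation preserves the following data:

- The horizontal translations in $\Gamma$. They form $a\mathbb Z$ for the torus and $2a\mathbb Z$ for the Klein bottle.
- The sets of numbers $n_\gamma$ and $v_\gamma$ in (1), over all orientation-preserving $\gamma\in\Gamma$. They are $m\mathbb Z$ and $b\mathbb Z$.
- Whether all linear parts are the identity modulo 2. For a Klein bottle with $m$ even, this holds exactly when $\delta=0$.

These data determine all the parameters. ∎

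## 3. Fibrations with a given lattice

The next lemma has the same proof in the wider setting of [K], so we state it there. Let $\pi:M^{2n}\to B^n$ be a locally trivial bundle with connected fibres. Let $\omega$ be a nondegenerate 2-form vanishing on the fibres. For a 1-form $\alpha$ on $B$, define the vector field $V_\alpha$ by $\iota_{V_\alpha}\omega=\pi^*\alpha$. It is vertical, because each vertical space is its own $\omega$-orthogonal.

The fibration is *almost Lagrangian* if all $V_\alpha$ are complete and $d\omega=\pi^*\psi$ for a 3-form $\psi$ on $B$. Completeness is automatic for compact fibres. As in [K], we also assume it for Lagrangian fibrations with noncompact fibres. An equivalence is again a diffeomorphism over $\mathrm{id}_B$ preserving the 2-forms.

**Lemma 2** (after [D]). *Let $(M,\omega)$ be almost Lagrangian.*

1. *The time-one flows $\tau_\alpha$ of the $V_\alpha$ define a fibrewise transitive action of $T^*B$, whose stabilisers form a lattice $P$, the period lattice. Thus $M$ is a torsor (a fibrewise principal homogeneous space) under $E=T^*B/P$. For every local section $\alpha$ of $E$,*
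$$\tau_\alpha^*\omega=\omega+\pi^*d\alpha. \tag{2}$$
2. *If $(M',\omega')$ is almost Lagrangian with the same lattice and $F:M\to M'$ is an isomorphism of torsors, then $F^*\omega'-\omega=\pi^*\varphi$ for some $\varphi$.*

*Proof.* (1) Cartan's formula gives $L_{V_\alpha}\omega=\pi^*d\alpha$. This implies (2), and also
$$\iota_{[V_\alpha,V_\beta]}\omega=L_{V_\alpha}\pi^*\beta-\iota_{V_\beta}\pi^*d\alpha=0 .$$
So the $V_\alpha$ commute. They span the tangent spaces of the connected fibres. Hence $T_q^*B$ acts transitively on the fibre over $q$, with a discrete stabiliser $P_q$. The rank $k$ of $P_q$ is that of the fundamental group of the fibre, so it is constant.

For a local section $s$, the map $\Phi(\xi)=s+\xi$ is a local diffeomorphism from $T^*B$ to $M$, and locally $P=\Phi^{-1}(\operatorname{im}s)$. So a basis of $P_q$ extends to local sections $\alpha_1,\dots,\alpha_k$ of $P$. These are closed by (2).

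Near $q$, the map $\Phi$ descends to $T^*B/\langle\alpha_i\rangle$. There it is injective on the compact torus $\mathbb RP_q/P_q$, and hence on a neighbourhood of that torus. For $q'$ near $q$, the group $P_{q'}$ has rank $k$, so it lies in the real span of the $\alpha_i(q')$. Injectivity then gives $P_{q'}=\langle\alpha_i(q')\rangle$.

(2) The form $F^*\omega'-\omega$ is killed by all $\iota_{V_\alpha}$ and all $L_{V_\alpha}$. Since the fibres are connected, it is a pullback. ∎

Equivalences preserve the $V_\alpha$. They therefore preserve $P$ and are isomorphisms of torsors.

Torsors are classified by their transition cocycles in $H^1(B,\Omega^1/P)$. This group is isomorphic to $H^2(B,P)$, because the sheaf $\Omega^1$ is fine. The resulting class $c(M)\in H^2(B,P)$ is the *Chern class*.

Now suppose $d\omega=0$. A local section $s$ satisfies $s^*\omega=d\alpha$ locally, and then $s-\alpha$ is Lagrangian by (2). A Lagrangian section over $U$ gives an isomorphism of torsors $E|_U\to M|_U$. This isomorphism is symplectic: apply Lemma 2(2) and restrict to the zero section. By (2), the self-equivalences of $E|_U$ are the translations by closed sections.

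Let $\mathcal A$ be the locally constant sheaf of functions whose differentials are sections of $P$. Then $d$ identifies $C^\infty/\mathcal A$ with the sheaf of closed sections of $E$. Taking transition cocycles, and using that $C^\infty$ is fine, we obtain
$$\{\text{Lagrangian fibrations with lattice }P\}/\text{equivalence}\ =\ H^1(B,C^\infty/\mathcal A)\ \cong\ H^2(B,\mathcal A). \tag{3}$$
By naturality, $d:\mathcal A\to P$ sends the class of a fibration to its Chern class.

## 4. The fibrations: proof of (b) and (c)

Let $B=\mathbb R^2/\Gamma$ be closed. The rule $f\mapsto\det(\gamma)f\circ\gamma$ is a right action of $\Gamma$ on $A$. So in the definition of $N$ it suffices to let $\gamma$ run over a set of generators.

**The group.** Cut $B$ open into a polygon with $D$ in its interior, and lift the polygon to $\mathbb R^2$ so that $o$ lifts to the origin. A cellular 2-cochain with coefficients in $\mathcal A$ is then an element of $A$.

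Each edge of $B$ appears as two sides $e$ and $\gamma e$ of the polygon. A 1-cochain on this edge that equals $f$ along $\gamma e$ equals $f\circ\gamma$ along $e$. The two sides induce opposite orientations on the edge if $\det\gamma=1$, and the same orientation otherwise. So the coboundary is $\pm(f-\det(\gamma)f\circ\gamma)$. The side pairings generate $\Gamma$, and hence
$$H^2(B,\mathcal A)=A/N .$$
The same computation modulo constants gives $H^2(B,P)=A/(N+\mathbb R)$.

**The models.** The Mayer–Vietoris maps for $B=D\cup(B\setminus o)$ form a square that commutes up to sign:
$$\begin{array}{ccc}
H^0(D\setminus o,\ C^\infty/\mathcal A)&\longrightarrow&H^1(B,\ C^\infty/\mathcal A)\\
\downarrow&&\downarrow{\scriptstyle\cong}\\
A=H^1(D\setminus o,\ \mathcal A)&\longrightarrow&H^2(B,\mathcal A)=A/N .
\end{array}$$
The top arrow is gluing, and sends $\ell\theta$ to the class of $M_\ell$. The left arrow is the increment around $o$, and sends $\ell\theta$ to $\ell$. The bottom arrow identifies $H^1(D\setminus o,\mathcal A)$ with the group $H^2(B,B\setminus o;\mathcal A)$ of cellular 2-cochains, and then passes to cohomology. So it is the quotient map. Thus $M_\ell$ has class $[\ell]$, up to an overall sign. Together with (3), this proves (b).

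**The table.** Apply the generators from (a) to $f=x$, to $f=y$ and to the constants:
$$\begin{aligned}
T_\Lambda:&\quad N=\langle u,v,w,z\rangle,\\
T_{m,a,b}:&\quad N=\langle a,\ b,\ my\rangle,\\
K_{m,\delta,a,b}:&\quad N=\mathbb R+\langle 2x+\delta y,\ my\rangle .
\end{aligned}$$
The last line contains every constant because $\lambda+\lambda\circ g=2\lambda$. The table in (c) follows. When $\delta=1$, the quotient is generated by $x$, with $y=-2x$ and $2mx=0$.

**The constant term.** Choose a 1-form $\beta$ on $D$ that equals $\lambda\,d\theta$ outside a compact subset of $D$. Translate by $\beta$ in the chart $E|_D$, and by $\beta-\lambda\,d\theta$, extended by zero, in the chart $E|_{B\setminus o}$. This defines a diffeomorphism $M_\ell\to M_{\ell+\lambda}$. By (2), it pulls the symplectic form back to $\omega+\pi^*d\beta$, and $\int_Dd\beta=\lambda$.

This completes the proof of Theorem 1. ∎

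## 5. The other classification statements of [K]

### Arbitrary dimension and rank

The following is [K, Theorems 1–3 and 11]. The argument is the usual one with torsors; compare [DD, Sj].

**Theorem 3.** *Let $P$ be a lattice of any rank on any manifold $B$. For almost Lagrangian fibrations with lattice $P$, the following hold.*

1. *The Chern class is the primary obstruction to a section, and every $c\in H^2(B,P)$ occurs.*
2. *Two fibrations have the same Chern class if and only if one is equivalent to a twist of the other.*
3. *The twists of a fibration by $\varphi_1$ and $\varphi_2$ are equivalent if and only if $\varphi_1-\varphi_2=d\alpha$ for a section $\alpha$ of $E$.*
4. *The class $[\psi]\in H^3(B;\mathbb R)$ depends only on $(P,c)$. It vanishes if and only if $(P,c)$ is realised by a Lagrangian fibration. The twist of a Lagrangian fibration by $\varphi$ is Lagrangian if and only if $d\varphi=0$.*

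*Proof.* (1) Take a fine triangulation with ordered vertices. Choose sections $s_i$ on the closed stars of the vertices, and 1-forms $\alpha_{ij}$ on the closed stars of the edges, with $s_j=s_i+\alpha_{ij}$. The Chern class is represented by $\alpha_{ij}+\alpha_{jk}-\alpha_{ik}\in P$. Parametrise each edge $ij$ by $r\in[0,1]$ and take the section $s_i+r\alpha_{ij}$ over it. The winding of this section around the triangle $ijk$ is that same element of $P$. So the Chern cocycle is the obstruction cocycle.

Given $c$, represent it by a cocycle $(\alpha_{ij})$ of sections of $E$ on an open cover $(U_i)$. A partition of unity gives 2-forms $\varphi_i$ with $\varphi_j-\varphi_i=d\alpha_{ij}$. By (2), the translations by $\alpha_{ij}$ glue the pieces $(E|_{U_i},\ \omega_0+\pi^*\varphi_i)$ into an almost Lagrangian fibration with class $c$.

(2) Twisting does not change the $V_\alpha$, so it does not change the torsor. The converse is Lemma 2(2).

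(3) The automorphisms of a torsor are the $\tau_\alpha$. Apply equation (2).

(4) The form $\psi$ is closed because $\pi^*d\psi=0$. Twisting by $\varphi$ replaces $\psi$ by $\psi+d\varphi$. Now use parts 1 and 2. ∎

Kozlov writes $H^2_P(B)$ for the group of classes $[d\alpha]\in H^2(B;\mathbb R)$, where $\alpha$ is a section of $E$. By part 3 and Theorem 1, integration identifies it with $\langle u,v,w,z\rangle$ for $T_\Lambda$ and with $\langle a,b\rangle$ for $T_{m,a,b}$. It is zero for the Klein bottle, where $H^2(B;\mathbb R)=0$.

### Noncompact complete bases

The following covers the remaining cases of [K, Theorems 15 and 16].

**Proposition 4.** *Let $B=\mathbb R^2/\Gamma$ be noncompact. Then $\Gamma$ is trivial or, up to conjugacy in $G$, generated by one of:*

- *a nonzero translation, unique up to $GL_2(\mathbb Z)$;*
- *$(x+my,\ y+b)$, with unique $m\ge1$ and $b>0$;*
- *$(x+\delta y+a,\ -y)$, with unique $\delta\in\{0,1\}$ and $a>0$.*

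*All these groups occur, and each lattice is the period lattice of exactly one Lagrangian fibration up to equivalence.*

*Proof.* The action is free, so the linear parts of orientation-preserving elements have eigenvalue 1, and hence trace 2. If one of them is not the identity, choose a basis in which it is $U=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ with $n\ne0$. Any other such linear part $L$ satisfies
$$2=\operatorname{tr}(UL)=2+nL_{21},$$
so $L_{21}=0$. Thus all orientation-preserving elements have the form (1), and $\Gamma$ is solvable.

The group $\Gamma$ is also free, being the fundamental group of a noncompact surface. It is therefore trivial or infinite cyclic. Normalise its generator as in Steps 4 and 5, and read off the parameters as in Step 6.

Each listed group is a subgroup of a group in Theorem 1, so it acts freely and properly discontinuously. The quotient is a plane, a cylinder or a Möbius strip. Hence $H^2(B,\mathcal A)=0$, and (3) gives the last assertion. ∎
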